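\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\hyp}{\mathbb H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{de}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{P\'al's isominwidth problem in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\'al showed in 1921 that the regular triangle has the least area among planar convex bodies of given minimal width. The corresponding problem in $\R^3$ is open. For minimal width one, an example due to Heil has volume about $0.298$, while the classical inequalities of Firey, Rogers--Shephard and Steinhagen lead to lower bounds between $0.192$ and $0.223$.

In this paper, we raise the lower bound to $\sqrt6/9=0.272\ldots$, and so determine the minimal volume up to an error of less than ten percent. The bound follows from a sharp inequality between the volume, the minimal width and the minimal brightness, in which equality holds for the regular tetrahedron. The main step is topological: for $n\geq3$, every convex body in $\R^n$ contains a square whose diagonal equals the minimal width of the body. We also obtain new lower bounds for P\'al's problem in dimensions four, five and six.
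\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By a convex body in $\R^n$ we mean a compact convex set $K$ that has interior points. We write $V_n(K)$ for its volume and $h_K(u)=\max_{x\in K}\langle u,x\rangle$ for its support function. The minimal width of $K$ is
\begin{equation}
\label{eq:width}
w(K)=\min_{u\in S^{n-1}}\bigl(h_K(u)+h_K(-u)\bigr).
\end{equation}
The \emph{isominwidth problem} is to find
$$
v_n=\inf\{V_n(K)\colon K\subset\R^n\text{ convex body, }w(K)=1\}.
$$
A convex body has minimal width at least one exactly when it contains a unit segment in every direction, so this is the convex form of Kakeya's question. The planar case was settled by P\'al.

\begin{theorem}[P\'al \cite{Pal21}]
\label{thm:pal}
If $K\subset\R^2$ is a convex body, then $V_2(K)\geq w(K)^2/\sqrt3$, with equality for regular triangles.
\end{theorem}

By now the two-dimensional theory is extensive. Bezdek, Blekherman \cite{BB} and Freyer, Sagmeister \cite{FS} solved the problem on $S^2$. B\"or\"oczky, Freyer, Sagmeister \cite{BFS} solved it for h-convex bodies in $\hyp^2$, and Fodor, Robock, Sagmeister \cite{FRS} for ball convex bodies in the planes of constant curvature. For stability versions, see \cite{BFS,FoS,FS}.

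Much less is known for $n\geq3$, where the problem is described in \cite{BFS} as wide open. In $\R^3$, the regular tetrahedron of minimal width one has volume $1/3$. It is not a minimizer, since its vertices can be cut off without decreasing the minimal width. Heil \cite{Hei78} proposed as a candidate the convex hull of four points and six circular arcs, arranged with tetrahedral symmetry. Its volume is about $0.298$ (see also Campi, Colesanti, Gronchi \cite{CCG96}).

Turning to lower bounds, Firey \cite{Fir65} proved in 1965 that
\begin{equation}
\label{eq:firey}
v_n\geq\frac{2}{\sqrt3\,n!},
\end{equation}
and in particular $v_3\geq0.192$. This is the bound still used in applications (see, for example, Dibble, Hoisington \cite{DH}). Two other classical results do somewhat better. The inequality of Rogers, Shephard \cite{RS57} for the difference body gives
\begin{equation}
\label{eq:RS}
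v_n\geq V_n(B^n)\Big/\binom{2n}{n},
\end{equation}
where $B^n$ is the unit ball, and hence $v_3\geq\pi/15>0.209$. In addition, a body in $\R^3$ of minimal width one contains a ball of radius $\frac1{2\sqrt3}$ by Steinhagen \cite{Ste22}, and its surface area is at least $\frac4{\sqrt3}$ by Cauchy's formula and Theorem~\ref{thm:pal}. This yields $v_3\geq2/9>0.222$. We are not aware of a better bound in the literature. Our main result closes about two thirds of the gap between $2/9$ and Heil's example.

\begin{theorem}
\label{thm:main}
If $K\subset\R^3$ is a convex body, then
$$
V_3(K)\geq\frac{\sqrt6}{9}\,w(K)^3=0.2721\ldots\cdot w(K)^3.
$$
\end{theorem}

Thus Heil's body is within ten percent of the minimal volume. Equivalently, the largest minimal width of a convex body of unit volume in $\R^3$ lies between $1.49$ and $1.55$. We stress that Theorem~\ref{thm:main} does not solve the isominwidth problem in $\R^3$: we do not determine $v_3$, and we do not expect our constant to be optimal.

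The theorem rests on an inequality that is optimal. For $u\in S^{n-1}$, let $K|u^\perp$ be the orthogonal projection of $K$ into $u^\perp$. We set
$$
b_K(u)=V_{n-1}(K|u^\perp)\mbox{ \ and \ }b(K)=\min_{u\in S^{n-1}}b_K(u),
$$
and call $b(K)$ the \emph{minimal brightness} of $K$.

\begin{theorem}
\label{thm:brightness}
If $K\subset\R^n$ is a convex body and $n\geq3$, then
$$
V_n(K)\geq\frac{\sqrt2}{n}\,w(K)\,b(K).
$$
For $n=3$, equality holds for regular tetrahedra.
\end{theorem}

With $1$ in place of $\sqrt2$, this is the classical estimate coming from a segment of length $w(K)$ in $K$, and iterating it gives \eqref{eq:firey}. The gain comes from finding two such segments that are perpendicular and bisect each other.

\begin{theorem}
\label{thm:square}
For $n\geq3$, every convex body $K\subset\R^n$ contains a square whose diagonals have length $w(K)$. For $n=3$, the regular tetrahedron contains no larger square.
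\end{theorem}

Theorem~\ref{thm:square} fails in the plane, as the regular triangle shows. By induction on the dimension, Theorem~\ref{thm:brightness} improves \eqref{eq:firey} by the factor $2^{(n-2)/2}$.

\begin{theorem}
\label{thm:all}
If $K\subset\R^n$ is a convex body and $n\geq2$, then
$$
V_n(K)\geq\frac{2^{n/2}}{\sqrt3\,n!}\,w(K)^n.
$$
\end{theorem}

This exceeds all the bounds above for $3\leq n\leq6$, while \eqref{eq:RS} is stronger for $n\geq7$. The values below are rounded down.
\begin{center}
\begin{tabular}{l|cccc}
$n$&$3$&$4$&$5$&$6$\\ \hline
Firey's bound \eqref{eq:firey}&$0.192$&$0.0481$&$0.0096$&$0.00160$\\
best classical bound&$0.222$&$0.0704$&$0.0208$&$0.00559$\\
Theorem~\ref{thm:all}&$0.272$&$0.0962$&$0.0272$&$0.00641$
\end{tabular}
\end{center}

In $\hyp^n$, convex bodies of given Lassak width can have arbitrarily small volume according to \cite{BFS}. For h-convex bodies, on the other hand, Theorem~\ref{thm:all} carries over asymptotically as the width tends to zero (cf. Corollary~\ref{cor:hyp}).

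The proof of Theorem~\ref{thm:square} uses the fact that an even continuous map $S^{n-1}\to\R^n$ takes the same value at two orthogonal vectors (cf. Proposition~\ref{prop:top}). We claim no novelty for this fact. It belongs to the theory of obstructions to embedding projective spaces (see Hopf \cite{Hop40}, Handel \cite{Han68}, Gonz\'alez, Landweber \cite{GL09}), where both the space of orthogonal pairs of lines and the multiplication of polynomials are standard tools. We include a direct proof. Equivariant arguments for inscribed and circumscribed figures go back to Kakutani \cite{Kak42}, and were developed by Makeev and by Hausel, Makai, Sz\H{u}cs (see \cite{HMS00} and its references). Theorem~\ref{thm:square} is close in spirit to Makeev's results on affine diameters. As far as we know, such arguments have not been applied to P\'al's problem before.

Section~\ref{sec:prelim} collects the facts about chords, projections and degrees that we need. Section~\ref{sec:top} contains the topological part of the argument. Theorems~\ref{thm:brightness} and~\ref{thm:square} are proved in Section~\ref{sec:square}. Finally, Theorems~\ref{thm:main} and~\ref{thm:all} and their hyperbolic consequence are verified in Section~\ref{sec:isomin}.

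\section{Chords, projections and degrees}
\label{sec:prelim}

Our references are Schneider \cite{Sch14} for convex bodies, and Guillemin, Pollack \cite{GP} for differential topology.

\subsection{The minimal width and the longest chords}

Let $K\subset\R^n$ be a convex body. The support function of $K-K$ is $h_K(u)+h_K(-u)$, and hence \eqref{eq:width} yields
\begin{equation}
\label{eq:diffbody}
w(K)B^n\subset K-K.
\end{equation}
The functional $w(\cdot)$ is continuous with respect to the Hausdorff distance. The support function of $K|u^\perp$ is the restriction of $h_K$ to $u^\perp$. Therefore, regarding $K|u^\perp$ as a convex body in $u^\perp$, we have
\begin{equation}
\label{eq:projwidth}
w(K|u^\perp)\geq w(K)\mbox{ \ for }u\in S^{n-1}.
\end{equation}

For $u\in S^{n-1}$, the maximal length of a chord of $K$ parallel to $u$ is
$$
\ell_K(u)=\max\{t\geq0\colon tu\in K-K\}.
$$
As the radial function of a convex body with the origin in its interior, $\ell_K$ is continuous. It is even, and \eqref{eq:diffbody} shows that
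\begin{equation}
\label{eq:chord}
\ell_K(u)\geq w(K).
\end{equation}
We recall that $K$ is strictly convex if the midpoint of any two distinct points of $K$ lies in the interior of $K$. Every convex body is a Hausdorff limit of strictly convex ones.

\begin{lemma}
\label{lem:midpoint}
Let $K\subset\R^n$ be strictly convex. For any $u\in S^{n-1}$, there exists a unique point $m(u)$ such that
\begin{equation}
\label{eq:midpoint}
m(u)\pm\tfrac12\,\ell_K(u)\,u\in K.
\end{equation}
The map $m\colon S^{n-1}\to\R^n$ is even and continuous.
\end{lemma}
\begin{proof}
Such a point exists by the definition of $\ell_K(u)$. If $x\neq y$ both had this property, then the two points $\frac{x+y}2\pm\frac12\ell_K(u)u$ would be interior points of $K$, and $K$ would have a longer chord parallel to $u$. This proves the uniqueness, and in turn $m(-u)=m(u)$.

If $u_j\to u$, then every accumulation point of the bounded sequence $m(u_j)$ satisfies \eqref{eq:midpoint}, because $K$ is closed and $\ell_K$ is continuous. Hence $m(u_j)\to m(u)$.
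\end{proof}

\subsection{The surface area measure and projections}

We write $S_K$ for the surface area measure of $K$ on $S^{n-1}$. According to \cite[Chapter~5]{Sch14},
\begin{align}
\label{eq:volume}
V_n(K)&=\frac1n\int_{S^{n-1}}h_K(x)\,dS_K(x),\\
\label{eq:cauchy}
b_K(u)&=\frac12\int_{S^{n-1}}|\langle u,x\rangle|\,dS_K(x)\mbox{ \ for }u\in S^{n-1}.
\end{align}
The next lemma is a case of the monotonicity of mixed volumes.

\begin{lemma}
\label{lem:squarevolume}
If a convex body $K\subset\R^n$ contains a square with diagonals of length $d$, and the sides of the square are parallel to the unit vectors $e_1$ and $e_2$, then
$$
V_n(K)\geq\frac{d}{\sqrt2\,n}\bigl(b_K(e_1)+b_K(e_2)\bigr)\geq\frac{\sqrt2}n\,d\,b(K).
$$
\end{lemma}
\begin{proof}
We may assume that the square $Q$ is centered at the origin. Its sides have length $d/\sqrt2$, and $Q\subset K$ yields
$$
h_K(x)\geq h_Q(x)=\frac{d}{2\sqrt2}\bigl(|\langle e_1,x\rangle|+|\langle e_2,x\rangle|\bigr).
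$$
We integrate this with respect to $S_K$, and apply \eqref{eq:volume} and \eqref{eq:cauchy}.
\end{proof}

\subsection{Two facts from differential topology}

The first fact is the homotopy invariance of the mod~$2$ intersection number (cf. \cite[Chapter~2]{GP}), applied to the linear homotopy between two sections.

\begin{lemma}
\label{lem:euler}
Consider a smooth vector bundle of rank $d$ over a closed $d$-dimensional manifold. Any two smooth sections that are transversal to the zero section have the same number of zeros modulo~$2$.
\end{lemma}

The degree of a smooth map from a closed oriented $d$-manifold to $S^d$ is the number of preimages of a regular value, each counted with the sign of the Jacobian. The second fact is its invariance under bordism (cf. \cite[Chapter~3]{GP}).

\begin{lemma}
\label{lem:degree}
If $N$ is a compact oriented $(d+1)$-manifold with boundary and $f\colon N\to S^d$ is smooth, then the restriction of $f$ to $\partial N$ has degree zero.
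\end{lemma}

\section{Even maps and orthogonal directions}
\label{sec:top}

This section is devoted to the following statement.

\begin{prop}
\label{prop:top}
If $n\geq3$ and $m\colon S^{n-1}\to\R^n$ is even and continuous, then there exist $u,v\in S^{n-1}$ such that $\langle u,v\rangle=0$ and $m(u)=m(v)$.
\end{prop}

For $k\geq2$, we consider
$$
W_k=\{(u,v)\in S^k\times S^k\colon\langle u,v\rangle=0\}.
$$
It is a regular level set in $S^k\times S^k$, and hence a closed orientable manifold of dimension $2k-1$. The maps
$$
\alpha(u,v)=(-u,v),\qquad\beta(u,v)=(u,-v),\qquad\tau(u,v)=(v,u)
$$
generate the group $G$ of the eight signed permutations of the pair $(u,v)$. This group acts freely on $W_k$.

\begin{de}
A map $F\colon W_k\to\R^d$ is \emph{admissible} if $F\circ\alpha=F\circ\beta=F$ and $F\circ\tau=-F$.
\end{de}

If $m$ is even, then $(u,v)\mapsto m(u)-m(v)$ is admissible. The zero set of an admissible map is a union of $G$-orbits.

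\begin{lemma}
\label{lem:parity}
Let $k\geq2$ be a power of two. If $F\colon W_k\to\R^{2k-1}$ is smooth and admissible, and $0$ is a regular value of $F$, then $F^{-1}(0)$ consists of an odd number of $G$-orbits.
\end{lemma}
\begin{proof}
Let $\alpha$ and $\beta$ act trivially on $\R^{2k-1}$, and let $\tau$ act as multiplication by $-1$. Then the admissible maps are the sections of the vector bundle $(W_k\times\R^{2k-1})/G$ of rank $2k-1$ over the closed $(2k-1)$-manifold $W_k/G$. A section is transversal to the zero section exactly when $0$ is a regular value of the corresponding map. By Lemma~\ref{lem:euler}, it suffices to exhibit one smooth admissible map $F_0$ for which $0$ is a regular value and the number of orbits of zeros is odd.

We identify $\R^{k+1}$ with the space $E$ of real trigonometric polynomials of degree at most $k/2$, equipped with the scalar product $\langle p,q\rangle=\frac1{2\pi}\int_0^{2\pi}pq\,dt$. A non-zero trigonometric polynomial of degree at most $j$ has at most $2j$ zeros in $[0,2\pi)$. Consequently, the polynomials of degree at most $j$ that vanish at given distinct points $t_1,\ldots,t_{2j}\in[0,2\pi)$ are exactly the multiples of
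\begin{equation}
\label{eq:product}
\prod_{i=1}^{2j}\sin\frac{t-t_i}2.
\end{equation}
The trigonometric polynomials of degree at most $k$ form a space of dimension $2k+1$. Let $\Pi$ be a linear map from this space onto $\R^{2k-1}$ whose kernel is spanned by $1$ and $\cos kt$. We define the admissible map
$$
F_0(u,v)=\Pi(u^2-v^2).
$$
It is convenient to use $r=(u+v)/\sqrt2$ and $s=(u-v)/\sqrt2$ as variables. They form again an arbitrary orthonormal pair, the group $G$ acts on $(r,s)$ by all signed permutations, and $F_0=2\Pi(rs)$.\\

\noindent{\bf Step 1.} $F_0^{-1}(0)$ consists of an odd number of orbits.

The product $rs$ is not identically zero, and its mean is $\langle r,s\rangle=0$. Therefore $F_0$ vanishes if and only if $rs$ is a non-zero multiple of $\cos kt$. In this case, each of the $2k$ zeros of $\cos kt$ is a zero of $r$ or of $s$. Since $r$ and $s$ have at most $k$ zeros each, their zero sets partition the zeros of $\cos kt$ into two sets of size $k$.

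Conversely, given such a partition, \eqref{eq:product} determines unit vectors $r,s\in E$ with these zero sets, uniquely up to signs and order. Their product has degree at most $k$ and vanishes at all zeros of $\cos kt$, so it is a multiple of $\cos kt$. In particular, $\langle r,s\rangle=0$. It follows that the number of orbits is
$$
\frac12\binom{2k}k=\binom{2k-1}{k-1}.
$$
This number is odd, because all binary digits of $2k-1$ are equal to one.\\

\noindent{\bf Step 2.} $0$ is a regular value of $F_0$.

Let $(r,s)$ be a zero of $F_0$, and let $(\dot r,\dot s)\in E\times E$ be a tangent vector to $W_k$ at this point; that is,
$$
\langle\dot r,r\rangle=\langle\dot s,s\rangle=\langle\dot r,s\rangle+\langle r,\dot s\rangle=0.
$$
We assume that it lies in the kernel of the differential of $F_0$. Then $\dot rs+r\dot s$ lies in the kernel of $\Pi$ and has mean zero, so it is a multiple of $\cos kt$. At the $k$ zeros of $r$, the function $\cos kt$ vanishes and $s$ does not, and hence $\dot r$ vanishes there. Thus $\dot r$ is a multiple of $r$, and $\langle\dot r,r\rangle=0$ gives $\dot r=0$. Similarly, $\dot s=0$. The differential is therefore injective, and it is bijective because $\dim W_k=2k-1$.
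\end{proof}

\noindent{\bf Remark.} Only $k=2$ is needed in $\R^3$. In that case, one may also take $F_0(u,v)$ to be the triple of entries above the diagonal of the matrix $uu^T-vv^T$. Its three orbits of zeros correspond to the three pairs of coordinate axes.

\begin{proof}[Proof of Proposition~\ref{prop:top}]
We suppose that $m(u)\neq m(v)$ for all orthogonal $u,v\in S^{n-1}$, and seek a contradiction. By compactness, this property is preserved by small uniform perturbations of $m$. Approximating $m$ by a smooth map and taking the even part, we may assume that $m$ is smooth.

Let $k\geq2$ be the power of two with $k<n\leq2k$. We regard $S^k$ as the unit sphere of $\R^{k+1}\times\{0\}\subset\R^n$, and distinguish two cases.\\

\noindent{\bf Case 1.} $n\leq2k-1$.

Viewing $\R^n$ as a subspace of $\R^{2k-1}$, the map $F(u,v)=m(u)-m(v)$ is a smooth admissible map $W_k\to\R^{2k-1}$ without zeros. Then $0$ is a regular value with an even number of orbits of preimages, which contradicts Lemma~\ref{lem:parity}. This case includes $n=3$.\\

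\noindent{\bf Case 2.} $n=2k$.

Now $n\geq k+2$, so we have $S^k\subset S^{k+1}\subset S^{n-1}$. The set
$$
N_0=\{(u,v)\in S^k\times S^{k+1}\colon\langle u,v\rangle=0\}
$$
is a closed orientable $2k$-manifold, and $0$ is a regular value of the coordinate $v_{k+2}$ on $N_0$. Hence $N=\{(u,v)\in N_0\colon v_{k+2}\geq0\}$ is a compact orientable manifold with boundary $W_k$. The formula
$$
f(u,v)=\frac{m(u)-m(v)}{\|m(u)-m(v)\|}
$$
defines a smooth map $N\to S^{2k-1}$. By Lemma~\ref{lem:degree}, its restriction $g$ to $W_k$ satisfies
\begin{equation}
\label{eq:degzero}
\deg g=0.
\end{equation}

By Sard's theorem, $g$ has a regular value $y$. As $g\circ\tau=-g$, the point $-y$ is also a regular value. Let $F$ be the composition of $g$ with the orthogonal projection onto $y^\perp\cong\R^{2k-1}$. Then $F$ is admissible, its zero set is $g^{-1}(y)\cup g^{-1}(-y)$, and $0$ is a regular value of $F$. According to Lemma~\ref{lem:parity}, this set consists of an odd number of $G$-orbits. In each of them, exactly four points are mapped to $y$, and these four points form an orbit of the subgroup generated by $\alpha$ and $\beta$.

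Since $k$ is even, each of $\alpha$ and $\beta$ reverses the orientation of $S^k\times S^k$. Each also changes the sign of the function $\langle u,v\rangle$ that defines $W_k$. Therefore $\alpha$ and $\beta$ preserve the orientation of $W_k$. As $g\circ\alpha=g\circ\beta=g$, the Jacobian of $g$ has the same sign at the four points. We conclude that $\deg g$ is four times an odd number, which contradicts \eqref{eq:degzero}.
\end{proof}

\section{The inscribed square and the extremality of the regular tetrahedron}
\label{sec:square}

We first compute the quantities in Theorem~\ref{thm:brightness} for the regular tetrahedron.

\begin{example}
\label{ex:tetra}
Let $T\subset\R^3$ be the convex hull of the four points $\frac12\varepsilon$ where $\varepsilon\in\{\pm1\}^3$ and $\varepsilon_1\varepsilon_2\varepsilon_3=1$. Then
$$
V_3(T)=\frac13,\qquad w(T)=1,\qquad b(T)=\frac1{\sqrt2}.
$$
\end{example}
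\begin{proof}
The tetrahedron arises from a unit cube by removing four corners of volume $\frac16$, and hence $V_3(T)=\frac13$. For $u\in S^2$, let $p\geq q\geq r\geq0$ be the absolute values of its coordinates.

The edge vectors of $T$ are $\pm e_i\pm e_j$, $i\neq j$, where $e_1,e_2,e_3$ is the standard basis. Therefore $h_T(u)+h_T(-u)=p+q$. Here $(p+q)^2\geq p^2+q^2+r^2=1$, with equality for $u=e_1$.

The facets of $T$ have area $\sqrt3/2$ and exterior unit normals $-\varepsilon/\sqrt3$. It follows from \eqref{eq:cauchy} that
$$
b_T(u)=\frac14\sum_\varepsilon|\langle\varepsilon,u\rangle|=\frac{3p+q+r+|p-q-r|}4=\max\left\{p,\frac{p+q+r}2\right\}.
$$
If $p<1/\sqrt2$, then $p+q+r\geq(p^2+q^2+r^2)/p>\sqrt2$. Thus $b_T(u)\geq1/\sqrt2$ in every case, with equality for $u=(e_1+e_2)/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
First let $K$ be strictly convex, and let $m$ be the map of Lemma~\ref{lem:midpoint}. Proposition~\ref{prop:top} provides orthogonal unit vectors $u,v$ and a point $z$ with $z=m(u)=m(v)$. We deduce from \eqref{eq:chord}, \eqref{eq:midpoint} and the convexity of $K$ that
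\begin{equation}
\label{eq:vertices}
z\pm\tfrac12w(K)\,u\in K\mbox{ \ and \ }z\pm\tfrac12w(K)\,v\in K.
\end{equation}
These four points are the vertices of a square with diagonals of length $w(K)$.

For an arbitrary $K$, we choose strictly convex bodies $K_j\to K$, together with $z_j,u_j,v_j$ satisfying \eqref{eq:vertices} for $K_j$. A subsequence of $(z_j,u_j,v_j)$ converges. Since $w(K_j)\to w(K)$, its limit satisfies \eqref{eq:vertices} for $K$.

Finally, if the tetrahedron $T$ of Example~\ref{ex:tetra} contains a square with diagonals of length $d$, then Lemma~\ref{lem:squarevolume} yields $\frac13\geq\frac d3$. Hence $d\leq1=w(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brightness}]
By Theorem~\ref{thm:square}, we may apply Lemma~\ref{lem:squarevolume} with $d=w(K)$, and this gives the inequality. The equality for regular tetrahedra follows from Example~\ref{ex:tetra}.
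\end{proof}

\section{The isominwidth inequality}
\label{sec:isomin}

\subsection{The Euclidean space}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:all}]
Let $c_n=2^{n/2}/(\sqrt3\,n!)$. We prove $V_n(K)\geq c_nw(K)^n$ by induction on $n$. The case $n=2$ is Theorem~\ref{thm:pal}.

Let $n\geq3$. The induction hypothesis and \eqref{eq:projwidth} yield $b(K)\geq c_{n-1}w(K)^{n-1}$. Therefore Theorem~\ref{thm:brightness} implies
$$
V_n(K)\geq\frac{\sqrt2}n\,c_{n-1}\,w(K)^n=c_n\,w(K)^n.
$$
For $n=3$, we have $c_3=\frac{\sqrt2}3\cdot\frac1{\sqrt3}=\frac{\sqrt6}9$.
\end{proof}

\noindent{\bf Remark.} For $n=3$, both estimates in the proof are optimal, but for different bodies. Theorem~\ref{thm:brightness} is sharp for the regular tetrahedron. The bound $b(K)\geq w(K)^2/\sqrt3$ is sharp for the cone obtained by rotating a regular triangle about an altitude.

The argument also restricts the shape of the minimizers. If $K\subset\R^3$ satisfies $w(K)=1$ and $V_3(K)\leq0.3$, then Theorem~\ref{thm:square} and Lemma~\ref{lem:squarevolume} give two perpendicular directions in which the mean of the areas of the projections of $K$ is less than $0.637$. By Theorem~\ref{thm:pal}, each of these areas is at least $0.577$.

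\subsection{h-convex bodies of small width in the hyperbolic space}

We use the terminology of \cite{BFS}. A convex body $K\subset\hyp^n$ is h-convex if it contains every horocyclic arc whose endpoints lie in $K$. Its minimal Lassak width is the minimum, over the supporting hyperplanes $H$ of $K$, of the largest distance of a point of $K$ from $H$.

\begin{corollary}
\label{cor:hyp}
For $n\geq3$ and $\varepsilon\in(0,1)$, there exists $w_0>0$ such that any h-convex body $K\subset\hyp^n$ of minimal Lassak width $w\leq w_0$ satisfies
$$
V_{\hyp^n}(K)\geq(1-\varepsilon)\,\frac{2^{n/2}}{\sqrt3\,n!}\,w^n.
$$
\end{corollary}
\begin{proof}
We choose $\delta\in(0,\frac13)$ such that $(1-9\delta^2)^n\geq1-\varepsilon$. The h-convex hull of two points at distance $\delta$ has non-empty interior, and its volume $c>0$ depends only on $n$ and $\delta$. Let $w_0=c^{1/n}$. If the diameter of $K$ is at least $\delta$, then $V_{\hyp^n}(K)\geq c\geq w^n$, and we are done because $c_n<1$.

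Otherwise, we use the Beltrami--Cayley--Klein model, centered at a point of $K$. In this model $K$ is a Euclidean convex body contained in $\delta B^n$, and its hyperbolic and Euclidean supporting hyperplanes coincide. In $3\delta B^n$, the hyperbolic length of a curve lies between its Euclidean length and $(1-9\delta^2)^{-1}$ times its Euclidean length.

Let $w_E\leq2\delta$ be the Euclidean minimal width of $K$, and let $H$ be one of the two supporting hyperplanes that realize it. Every point of $K$ is joined to $H$ by a segment in $3\delta B^n$ of Euclidean length at most $w_E$. Hence $w_E\geq(1-9\delta^2)w$, and Theorem~\ref{thm:all} yields
$$
V_{\hyp^n}(K)\geq V_n(K)\geq c_nw_E^n\geq(1-\varepsilon)\,c_nw^n.\qedhere
$$
\end{proof}

\end{document}
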